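\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,array,longtable}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}

\title{Linear rank inequalities on any number of variables:\\ a short proof of independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For each $n\ge2$, Dougherty, Freiling, and Zeger gave an inequality on the ranks of $n+2$ subspaces which cannot be deduced from inequalities on fewer subspaces. Their proof constructs $n+2$ auxiliary configurations from points in general position. Here we prove their theorem by summing the coefficients of the inequality over subsets and supersets. The only configurations needed are subspaces of a line and sets of vectors with at most one linear relation. The proof works over every field and also shows that each of the inequalities defines a facet. In addition, we give short proofs that their 24 five-variable inequalities are valid; we do not reprove their computer-assisted result that this five-variable list is complete.
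\end{abstract}

\section{Introduction}

The dimensions of the sums formed from a family of subspaces obey many linear constraints, called \textit{linear rank inequalities}. It is customary to write these in the notation of entropy. For subspaces of a finite-dimensional vector space, let $H(A)$ be the dimension of $A$, let a comma or juxtaposition denote the sum of subspaces, and put
\begin{align*}
H(A|B)&=H(AB)-H(B),\\
I(A;B)&=H(A)+H(B)-H(AB),\\
I(A;B|C)&=H(AC)+H(BC)-H(ABC)-H(C).
\end{align*}
Thus $I(A;B)=\dim(A\cap B)$, and $I(A;B|C)$ is the dimension of $((A+C)\cap(B+C))/C$.

The nonnegativity of these quantities gives the Shannon inequalities. Ingleton~\cite{Ingleton} found the further inequality
\[
I(A;B)\le I(A;B|C)+I(A;B|D)+I(C;D),
\]
and Hammer, Romashchenko, Shen, and Vereshchagin~\cite{HRSV} showed that nothing more is needed on four variables.

Dougherty, Freiling, and Zeger~\cite{DFZ} obtained two principal results beyond this point. One is a complete list of inequalities on five variables, established by computer. The other, their Theorem~7, says that new inequalities appear at every number of variables; Kinser~\cite{Kinser} proved this for a different family. The subject of this paper is Theorem~7, which we prove in full in Sections~\ref{sec:family} and~\ref{sec:proof} without using any earlier result. Section~\ref{sec:five}, which is independent of these, treats the validity of the five-variable list but not its completeness.

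Both earlier proofs write down a vector violating the inequality and then represent, case by case, the vectors that an inequality on fewer variables can confuse with it. We avoid these constructions. The idea is that an inequality which defines a facet cannot be a sum of other inequalities, so it could only come from fewer variables by a single substitution, and a look at its terms rules that out. For the family in~\cite{DFZ}, the facet property turns out to take only a few lines. The test configurations we use for it are those of Kinser's facet proof~\cite{Kinser}, and the final count of variables is taken from~\cite{DFZ}.

\section{The inequalities on $n+2$ variables}\label{sec:family}

Fix $n\ge2$, and let $\CC=\{C_1,\dots,C_n\}$ and $N=\{A,B\}\cup\CC$. We consider real vectors $h$ with one coordinate $h(X)$ for each nonempty $X\subseteq N$. An assignment of subspaces to the variables has the \textit{rank vector} $X\mapsto H(X)$. An inequality is \textit{valid over} a field $F$ if all rank vectors over $F$ satisfy it.

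An \textit{instance} of an inequality on $k$ variables is obtained by substituting arbitrary sets $S_1,\dots,S_k\subseteq N$ for its variables, with $H(\varnothing)=0$. An instance of an inequality valid over $F$ is again valid over $F$, and it involves only coordinates that are unions of the $S_j$.

\begin{theorem}\label{thm:main}
For every $n\ge2$, the inequality
\begin{equation}\label{eq:main}
(n-1)I(A;B)+H(C_1\cdots C_n)\le\sum_{i=1}^n I(A,C_i;B,C_i)
\end{equation}
has the following properties.
\begin{itemize}
\item[(a)] It is valid over every field.
\item[(b)] It is not a consequence of instances of linear rank inequalities on fewer than $n+2$ variables. In fact, one vector $v$ violates \eqref{eq:main} while satisfying all instances of all inequalities on fewer than $n+2$ variables that are valid over at least one field.
\item[(c)] Over every field, it defines a facet of the cone generated by the rank vectors.
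\end{itemize}
\end{theorem}

Parts (a) and (b) contain Theorem~7 of~\cite{DFZ}. The case $n=2$ of \eqref{eq:main} is the Ingleton inequality.

\begin{proof}[Proof of (a)]
Let $Z=A\cap B$ and $D_i=(A+C_i)\cap(B+C_i)$. Each $D_i$ contains both $C_i$ and $Z$, so
\[
H(C_1\cdots C_n)\le H(D_1\cdots D_n)\le H(Z)+\sum_{i=1}^n\bigl(H(D_i)-H(Z)\bigr).
\]
Since $H(Z)=I(A;B)$ and $H(D_i)=I(A,C_i;B,C_i)$, this is \eqref{eq:main}.
\end{proof}

\section{Independence}\label{sec:proof}

Write \eqref{eq:main} as $L\ge0$, where $L=\sum_X\ell(X)H(X)$ is the linear form
\[
L=\sum_{i=1}^n\bigl(H(AC_i)+H(BC_i)-H(ABC_i)\bigr)-(n-1)\bigl(H(A)+H(B)-H(AB)\bigr)-H(\CC).
\]
We call the sets $X$ with $\ell(X)\ne0$ the \textit{terms} of $L$.

We use the following \textit{test vectors}, where $S,T\subseteq N$, $S$ is nonempty, and $\one(\cdot)$ is 1 or 0 according as the statement in it is true or false:
\[
p(X)=|X|,\qquad p_S(X)=|X|-\one(S\subseteq X),\qquad q_T(X)=1-\one(X\subseteq T).
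\]
They are rank vectors over every field $F$. For $p$, take the coordinate axes of $F^N$. For $p_S$, take the images of these axes modulo the sum of the basis vectors indexed by $S$. For $q_T$, assign $0$ to the variables in $T$ and $F$ to the others.

Call a test vector \textit{tight} if $L$ vanishes on it. Both $p$ and $q_\varnothing$ are tight, since $L(p)=n-0-n$ and $L(q_\varnothing)=n-(n-1)-1$.

\begin{lemma}\label{lem:span}
The tight test vectors span the hyperplane $L=0$.
\end{lemma}

\begin{proof}
Let $M=\sum_X m(X)H(X)$ vanish on the tight test vectors. We must show that $M$ is a multiple of $L$. After subtracting such a multiple we may assume that $m(\CC)=0$, and we show that then $M=0$.

Since $M(p)=M(q_\varnothing)=0$, we have
\[
M(p_S)=-\sum_{X\supseteq S}m(X),\qquad M(q_T)=-\sum_{X\subseteq T}m(X),
\]
and the same formulas hold for $L$. This gives the following rule:
\begin{quote}
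If the coefficients of $L$ sum to zero over the supersets of a nonempty set, or over the subsets of a set, then so do the coefficients of $M$.
\end{quote}

If $X$ is contained in no term of $L$, the rule applies to the supersets of $X$, and downward induction on $X$ gives $m(X)=0$. If $X\subsetneq\CC$, then $X$ contains no term of $L$, so the rule applies to the subsets of $X$, and upward induction gives $m(X)=0$. The only sets left are $A$, $B$, $AB$ and the sets $AC_i$, $BC_i$, $ABC_i$.

The coefficients of $L$ sum to zero over the supersets of each of $AC_i$, $BC_i$, and $C_i$ (the last sum is $1+1-1-1$). So the numbers $(a,b,c)=(m(AC_i),m(BC_i),m(ABC_i))$ satisfy
\begin{equation}\label{eq:abc}
a+c=0,\qquad b+c=0,\qquad a+b+c=0,
\end{equation}
and hence are all zero. The coefficients of $L$ also sum to zero over the supersets of $A$, over the supersets of $B$, and over all subsets of $N$. So $(m(A),m(B),m(AB))$ satisfies \eqref{eq:abc} as well, and $M=0$.
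\end{proof}

\begin{proof}[Proof of (b) and (c)]
Part (c) follows from (a), Lemma~\ref{lem:span}, and $L(q_\CC)=1\ne0$.

For (b), let $g$ be the sum of the tight test vectors. By Lemma~\ref{lem:span}, every point of the hyperplane $L=0$ that is close enough to $g$ is a combination of them with coefficients close to 1. Such a point therefore satisfies every inequality that is valid over some field.

Let $v$ be obtained from $g$ by adding a small $\varepsilon>0$ to the coordinate $\CC$. Then $L(v)=-\varepsilon$, so $v$ violates \eqref{eq:main}. For any term $X$ of $L$, adding $\varepsilon/\ell(X)$ to the coordinate $X$ of $v$ brings us back to the hyperplane, at a point close to $g$. Hence, for small enough $\varepsilon$, the vector $v$ satisfies every valid inequality that omits at least one term of $L$.

It remains to see that an instance given by $S_1,\dots,S_k$ with $k<n+2$ omits a term. If $A$, $B$, $AC_1,\dots,AC_n$ were all unions of the $S_j$, then the $S_j$ would include $\{A\}$, $\{B\}$, and, for each $i$, one of $\{C_i\}$ and $\{A,C_i\}$. These are $n+2$ different sets, which is impossible.
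\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Note that the Shannon inequalities are instances of inequalities on at most three variables, so $v$ is automatically a polymatroid.

\section{Alternate proofs of the five-variable inequalities}\label{sec:five}

In~\cite{DFZ}, 22 of the 24 five-variable inequalities are proved by rewriting their terms and arranging them in trees, or in forests with pointers. The underlying step is the common information argument of~\cite{HRSV}. If that step is applied to all terms at once, no arrangement is needed.

Fix subspaces $P$ and $Q$, let $Z=P\cap Q$, and write $[X]=H(Z|X)$. Then $[\varnothing]=I(P;Q)$, and $[X]=0$ whenever $X$ contains $P$ or $Q$. Also, $[X]\ge0$, and $[X{:}Y]:=[X]-[Y]\ge0$ whenever $X\subseteq Y$.

\begin{lemma}\label{lem:quot}
For all subspaces $R,S,T$, we have $I(R;S|T)\ge[T]+[RST]-[RT]-[ST]$.
\end{lemma}

\begin{proof}
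The difference between the two sides is $I(R;S|T,Z)$.
\end{proof}

Each row of the table below specifies an inequality $k\,I(P;Q)\le\Sigma$, numbered as in~\cite{DFZ}. The suffix ``b'' marks the equivalent form, given there, in which the left side has been combined into one term by the chain rule. To prove a row, apply Lemma~\ref{lem:quot} to every term of $\Sigma$ and delete the brackets containing $P$ or $Q$. What remains is $k[\varnothing]$ plus the nonnegative quantity in the last column. For example, in row~6 the five terms give
\[
([\varnothing]-[C])+([E]-[DE])+([C]+[CDE]-[CD]-[CE])+[CD]+([DE]-[CDE]),
\]
which is $[\varnothing]+[E{:}CE]$.

{\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{longtable}{cc>{\raggedright\arraybackslash}p{0.53\textwidth}>{\raggedright\arraybackslash}p{0.29\textwidth}}
No.&$k$&$\Sigma$&Remainder\\ \hline
\endhead
\multicolumn{4}{l}{$P=A$, \ $Q=B$}\\*
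1&1&$I(A;B|C)+I(A;B|D)+I(C;D|E)+I(A;E)$&$[C{:}CE]+[D{:}DE]+[CDE]$\\
2&1&$I(A;B|C)+I(A;C|D)+I(A;D|E)+I(B;E)$&$[C{:}CD]+[D{:}DE]$\\
3&1&$I(A;C)+I(A;B|D)+I(B;E|C)+I(A;D|CE)$&$[D{:}CDE]$\\
4&1&$I(A;C)+I(A;B|DE)+I(B;D|C)+I(A;E|CD)$&$[DE{:}CDE]$\\
5&1&$I(A;C)+I(B;D|C)+I(A;E|D)+I(A;B|CE)+I(B;C|DE)$&$[D{:}CD]+[CE{:}CDE]$\\
6&1&$I(A;C)+I(B;D|E)+I(D;E|C)+I(A;B|CD)+I(A;C|DE)$&$[E{:}CE]$\\
7&1&$I(A;C|D)+I(A;E|C)+I(B;D)+I(B;D|CE)+I(A;B|DE)$&$[C{:}CD]+[DE{:}CDE]$\\
8&2&$I(A;B|C)+I(A;B|D)+I(A;B|E)+I(C;D)+I(CD;E)$&$[CDE]$\\
9&2&$I(A;C)+I(A;B|D)+I(A;B|E)+I(D;E)+I(B;DE|C)$&$[DE{:}CDE]$\\
10&2&$I(A;B|C)+I(A;B|D)+I(C;D)+I(A;E)+I(B;D|E)+I(A;C|DE)$&$[CD{:}CDE]$\\ \hline
\multicolumn{4}{l}{$P=A$, \ $Q=BC$}\\*
11&1&$I(A;C|BD)+I(A;CE)+I(A;B|DE)+I(B;D|CE)$&$[BD{:}BDE]+[DE{:}CDE]$\\
12&1&$I(A;C)+I(A;B|D)+I(A;D|E)+I(B;E|C)+I(A;C|BE)+I(C;E|BD)$&$[D{:}DE]+[E{:}CE]+[BE{:}BDE]$\\
13&1&$I(A;B|D)+I(A;CE)+I(B;D|CE)+I(A;C|BE)+I(C;E|BD)$&$[D{:}CDE]+[BE{:}BDE]$\\
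14&1&$I(A;D)+I(B;E|D)+I(A;B|CE)+I(A;C|BD)+I(A;C|DE)$&$[CE{:}CDE]+[BDE]$\\
15&1&$I(A;D)+I(B;E|D)+I(A;C|E)+I(A;B|CD)+I(A;C|BD)+I(B;D|CE)$&$[E{:}DE]+[CD{:}CDE]+[BDE]$\\
16&1&$I(A;B|CD)+I(A;C|BD)+I(BC;D|E)+I(B;C|DE)+I(A;E)$&$[BD{:}BDE]+[CD{:}CDE]$\\
19b&2&$I(A;C|B)+I(A;B|C)+I(B;D)+2I(A;C|D)+I(A;B|E)+I(D;E)+I(B;E|CD)+I(C;D|BE)$&$[C{:}CD]+[BD{:}BDE]+[DE{:}CDE]$\\
21b&2&$I(A;C|B)+I(A;B|C)+I(B;D)+I(A;C|D)+I(A;D|E)+I(C;E)+I(A;B|CE)+I(B;C|DE)+I(B;E|CD)$&$[BD{:}BDE]+2[CE{:}CDE]$\\
22b&3&$2I(A;C|B)+2I(A;B|C)+I(A;B|D)+I(C;D)+I(A;C|E)+I(A;D|E)+2I(B;E)+I(B;C|DE)+I(C;E|BD)$&$[C{:}CE]+[CD{:}CDE]+2[BE{:}BDE]$\\
23b&2&$I(A;C|B)+I(A;B|D)+2I(A;C|E)+I(B;E)+I(D;E)+I(A;B|CD)+2I(B;D|CE)+I(C;E|BD)$&$[BE{:}BDE]+[CD{:}CDE]+[DE{:}CDE]$\\ \hline
\multicolumn{4}{l}{$P=AB$, \ $Q=CD$}\\*
17&1&$I(AB;D)+I(A;D|BC)+I(B;D|AC)+I(A;C|BE)+I(B;C|AE)+I(A;B|DE)+I(C;E|D)$&$[AC{:}ACE]+[BC{:}BCE]+[AE{:}ADE]+[BE{:}BDE]$\\
24b&2&$I(B;CD|A)+I(A;CD|B)+I(B;D)+I(B;C|E)+I(C;E|D)+I(A;E)+I(A;C|BD)+I(AB;D|C)+I(A;D|BE)+I(A;B|DE)$&$[C{:}CE]+[AE{:}ADE]+2[BD{:}BDE]+[BCE]$\\ \hline
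\end{longtable}}

The two remaining inequalities are numbers 18 and 20 in~\cite{DFZ}:
\begin{align}
I(A;B)+I(A;C)&\le I(B;C)+I(A;B|D)+I(A;C|D)\notag\\
&\quad+I(B;D|E)+I(C;D|E)+I(A;E),\label{eq:18}\\
I(A;B)+I(A;C)&\le I(B;C)+I(B;D)+I(A;C|D)+I(A;B|E)\notag\\
&\quad+I(A;E|B)+I(C;D|E)+I(B;E|CD).\label{eq:20}
\end{align}
The following arguments are condensed subspace versions of the ones given there. We use the fact that, if $U\subseteq(R+T)\cap(S+T)$, then
\begin{equation}\label{eq:cut}
H(U)-H(U\cap T)=H(U|T)\le I(R;S|T).
\end{equation}

\begin{proof}[Proof of inequality \eqref{eq:18}]
Let $U=A\cap B\cap D\cap E$ and $W=A\cap C\cap D\cap E$. Intersecting first with $D$ and then with $E$, we get from \eqref{eq:cut}
\begin{align*}
H(U)&\ge I(A;B)-I(A;B|D)-I(B;D|E),\\
H(W)&\ge I(A;C)-I(A;C|D)-I(C;D|E).
\end{align*}
On the other hand, $H(U)+H(W)=H(U+W)+H(U\cap W)\le I(A;E)+I(B;C)$.
\end{proof}

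\begin{proof}[Proof of inequality \eqref{eq:20}]
Let $Y=A\cap C$, $U=A\cap B\cap E\cap(C+D)$, and $W=Y\cap(D+E)$. Intersect $A\cap B$ with $E$ and then with $C+D$; intersect $W$ with $E$ and then with $B$, which leaves a subspace of $B\cap C$. By \eqref{eq:cut},
\begin{align*}
H(U)&\ge I(A;B)-I(A;B|E)-I(B;E|CD),\\
H(W)&\le I(C;D|E)+I(A;E|B)+I(B;C).
\end{align*}
Now substitute these bounds into
\begin{align*}
I(A;C|D)&\ge H(UY|D)=H(U|D)+H(Y|DU)&&[\text{from \eqref{eq:cut}}]\\
&\ge H(U)-I(B;D)+H(Y|DE)&&[\text{since }U\subseteq B\cap E]\\
&=H(U)-I(B;D)+I(A;C)-H(W).&&\qedhere
\end{align*}
\end{proof}

\section{Related work and open questions}

The closest earlier work is Kinser's~\cite{Kinser}. For his own family he proves independence by a construction of the kind described in the introduction. He proves the facet property separately, using the test vectors above, M\"obius inversion, and a thirteen-step case analysis. The proof of Theorem~\ref{thm:main}(b) shows that a facet property makes such a construction unnecessary. The facet proof for \eqref{eq:main} is short because any set lying between two terms of $L$ is itself a term, so two inductions remove all other coefficients. We have not found Theorem~\ref{thm:main}(c) for general $n$ in the literature.

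There has been recent progress on both questions posed at the end of~\cite{DFZ}. Sun~\cite{Sun} shows that no finite list of inequalities suffices on 20 or more variables, and B\'erczi et al.~\cite{BGILPS} give a linear rank inequality that does not follow from the common information property.

Two questions are left open here.

1) Can the completeness of the five-variable list be proved without enumerating the extreme rays of the cone?

2) For which facets of the linear rank cone do the tight vectors among $p$, $p_S$, and $q_T$ span the supporting hyperplane?

\end{document}
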